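\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}

\title{\textsc{\textbf{Minimal non-ergodic cocycles in $\T^2\times SU(2)$\\ are not Haar null}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider smooth quasiperiodic cocycles in $\T^2\times SU(2)$, with no assumption of closeness to constants, over a dense class of Diophantine rotations. We prove that the cocycles which can be conjugated into a proper closed subgroup measurably, but not continuously, form a set that is not Haar null. Every probability measure on the space of cocycles has a translate giving this set a mass as close to $1$ as one wishes. The cocycles obtained are minimal, not ergodic, not almost reducible and not measurably reducible. The proof follows a Chern number along a sequence of periodic approximations.
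\end{abstract}

\tableofcontents

\section{Introduction}

Over a Diophantine rotation, the local theory of cocycles in $\T^d\times G$, with $G$ a compact Lie group, is the same for every number $d$ of frequencies. A cocycle close to a constant is almost reducible \cite{Kri99a,Kar16}. If it is measurably conjugate to a Diophantine constant, then it is smoothly conjugate to it \cite{HY09,Kar17}. More complicated behavior exists \cite{Eli02}, but it is rare in measure: for analytic flows close to constants, almost every member of a generic one-parameter family is reducible \cite{Kri99b}.

For $d=1$ and almost every rotation, renormalization brings an open and dense set of null-homotopic cocycles into this local regime \cite{Kri01,Kar16} (see also \cite{HPZ24}). This is how Karaliolios \cite{Kar17} makes his rigidity theorem global. No such tool is available for $d\geq2$ (cf.\ \cite{FK18}), and the basic question is whether the local picture still describes almost every cocycle. The case $d=2$ is borderline. After a Fourier transform, a cocycle is a quantum particle on $\Z^d$ and reducibility is localization. Two is the largest dimension in which the scaling heuristics of \cite{AALR} predict that localization is the rule.

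We show that the answer is negative for $d=2$ and $G=SU(2)$, over the rotations that we call \emph{admissible} (definition \ref{def adm}). They are Diophantine, so all of the local theory applies to them, and they form a dense uncountable set.

\begin{thm}\label{main}
Let $\alpha\in\T^2$ be admissible, let $\mu$ be a Borel probability measure on $C^\infty(\T^2,SU(2))$, and let $\varepsilon>0$. There exist $A_0\in C^\infty(\T^2,SU(2))$ and a Borel set of maps $F$, of $\mu$-measure greater than $1-\varepsilon$, for which the cocycle $(\alpha,A)$, $A=FA_0$, has the following properties.
\begin{enumerate}
\item[(a)] It is measurably conjugate to a cocycle with values in the normalizer of a maximal torus, but it is not continuously conjugate to a cocycle with values in any proper closed subgroup. As a diffeomorphism of $\T^2\times SU(2)$, it is minimal and it is not ergodic for the Haar measure.
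\item[(b)] The associated unitary operator on $L^2(\T^2,\C^2)$ has no eigenvector. In particular, $(\alpha,A)$ is not measurably conjugate to a constant.
\item[(c)] Its iterates satisfy $\limsup_n \log\|\partial A_n\|_0/\log n=1$, and it is not almost reducible.
\end{enumerate}
\end{thm}

A subset of a Polish group is \emph{Haar null} if it lies in a Borel set all of whose translates are null for some Borel probability measure. Its complement is then \emph{prevalent} \cite{Chr72,HSY92}. This is the usual meaning of ``almost every'' in infinite dimension.

\begin{cor}
For admissible $\alpha$, the cocycles satisfying (a), (b) and (c) do not form a Haar null set. Hence reducibility, almost reducibility and measurable reducibility all fail to be prevalent, and so does the implication ``minimal $\Rightarrow$ ergodic''.
\end{cor}

For example, if $\mu$ is the Haar measure on the constants, we get a map $A_0$ such that $(\alpha,SA_0)$ satisfies (a)--(c) for all $S\in SU(2)$ outside a set of measure $\varepsilon$. One cannot take $\varepsilon=0$ in the theorem, since $\mu$ may have full support and almost reducibility is an open condition. Every map $\T^2\to SU(2)$ is null-homotopic, so the homotopy class plays no role.

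Minimal non-ergodic skew products go back to Furstenberg \cite{Fur61}, whose examples are finely tuned to a Liouvillean rotation. Property (a) shows that over a Diophantine rotation, measurable conjugations with no continuous counterpart can occur with probability close to $1$. In view of (b), this does not contradict the statement of \cite{Kar17} on conjugations to constants.

The scope of the theorem is limited in three ways. Admissible rotations have Lebesgue measure zero, and we do not decide the question for almost every $\alpha\in\T^2$. We prove nothing in the analytic class. The method also needs $d=2$.

Here is the idea of the proof. If $p/q$ is very close to $\alpha$, the product of $A$ along an orbit of $p/q$ is a map $\T^2\to SU(2)$. Such a map usually avoids $\pm1$, and then its axis has a degree. If this degree is not zero, the cocycle is close, up to any power of $q$, to an abelian one on a non-trivial line bundle. At a much larger denominator $q'$, the product for this abelian model meets $\pm1$ along closed curves. We show that a random perturbation, of size a power of $1/q'$ and of frequency only a power of $q$, removes these curves and creates a new degree which is unlikely to be zero. The law of the perturbation does not depend on $A$, and so the step can be repeated for most $F$ at once.

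The approximation by an abelian cocycle is a discrete version of the adiabatic theorem to all orders \cite{Nen93}. The relation between Chern numbers and linear growth is that of Thouless pumps \cite{Tho83}, studied for driven two-level systems in \cite{MRH17,CMC19}; see \cite{LCC21} for numerical work with three driving frequencies. Obstructions near abelian models were analyzed for $d=1$ by Krikorian \cite{Kri01}. The use of random signs is the argument of Littlewood--Offord and Erd\H{o}s.

\section{Facts from algebra and arithmetics}

\subsection{The group $SU(2)$}\label{sec group}

We identify $G=SU(2)$ with the unit quaternions, and its Lie algebra $\fg$ with the imaginary quaternions, that is with $\R^3$. For a unit vector $\sigma$ we have $e^{\phi\sigma}=\cos\phi+\sin\phi\,\sigma$. The plane $\sigma^\perp$ is a complex line for $i=\sigma\times\cdot$, and $Ad(e^{\phi\sigma})$ acts on it as $e^{2i\phi}$.

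The degree of a nowhere vanishing map $W:\T^2\to\fg$ is that of $W/|W|$. The \emph{axis} of $M:\T^2\to G\setminus\{\pm1\}$ is $\im M/|\im M|$. Suppose two such maps are joined by a homotopy in $G$. By Stokes' formula, the degrees of their axes differ, up to a universal sign, by the degree of the homotopy over $1$ minus its degree over $-1$.

\subsection{Calculus and functional spaces}

We write $\|\cdot\|_0$ for the uniform norm, and
\[
\|f\|_{s,N}=\sum_{|j|\leq s}\frac{N^{-|j|}}{j!}\|\partial^jf\|_0 .
\]
These norms are submultiplicative.

For $L\geq1$ and $s\geq6$, let $\cH=\cH_{s,L}$ be the Hilbert space of maps $\T^2\to\fg$ with norm
\[
\|f\|_\cH^2=\sum_k(1+|k|^2/L^2)^s|\hat f(k)|^2 .
\]
Let $Z$ be its standard Gaussian vector: the sum of the real trigonometric orthonormal basis with independent $\mathcal N(0,1)$ coefficients. Let $\bar Z$ be the part of $Z$ with frequencies $|k|\leq L^2$. Summing absolute values of coefficients gives
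\begin{equation}\label{gauss}
\EE\|Z\|_{C^1}\leq C_sL^3,\qquad \EE\|Z-\bar Z\|_0\leq C_sL^{4-s}.
\end{equation}
If $\Lambda:\R^J\to\cH$ is linear and of norm at most $1$, we may write, in law,
\begin{equation}\label{split}
Z=\Lambda\xi+Z',
\end{equation}
with $\xi$ a standard Gaussian vector of $\R^J$ and $Z'$ centered and independent of $\xi$. Indeed, on the range of $\Lambda$ the covariance of $Z$ splits as $\Lambda\Lambda^*+(1-\Lambda\Lambda^*)$. For a linear functional $l$ continuous on $C^1$, we then have $\EE\,l(Z')^2\leq\EE\,l(Z)^2=\|l\|^2_{\cH^*}$.

\subsection{Arithmetics}

We write $\gcd(b)$ for the greatest common divisor of the coordinates of an integer vector $b$, and we identify $\alpha$ with a lift to $\R^2$.

\begin{defn}\label{def adm}
The vector $\alpha$ is \emph{admissible} if there are integers $K,\kappa$ and a set $\cQ\subset\mathbb N$, meeting $[t,t^\kappa]$ for all large $t$, with the following property. For each $q\in\cQ$ there is $p\in\Z^2$ such that $(q,p)\in\Z^3$ is primitive and
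\begin{enumerate}
\item[(A1)] $|\alpha-p/q|\leq q^{-30}$;
\item[(A2)] $\gcd(b\times(q,p))\leq K|b|^6$ for all $b\in\Z^3$ with $0<|b|\leq q^{1/10}$.
\end{enumerate}
\end{defn}

Condition (A2) only excludes accidental divisibility, and most $p$ satisfy it.

\begin{lem}\label{arith}
Admissible vectors form a dense uncountable set. Each of them is Diophantine: $|k\cdot\alpha|_\Z\geq\gamma|k|^{-\tau}$ for all $k\neq0$, with some $\gamma>0$ and $\tau=10\kappa$.
\end{lem}

\begin{proof}
Let $q$ be a large prime, and let $p$ range over a square of side $B=\lceil q^{9/10}\rceil$ at distance $O(q)$ from the origin. We count the $p$ for which (A2) fails at $b=(b_0,b')$.

If $b_0=0$, the gcd is at most $|b|$ unless $\det(b',p)\equiv0$ mod $q$. This happens for at most $B$ values of $p$, which include those with $(q,p)$ not primitive. If $b_0\neq0$ and the gcd equals $j$, then $j=O(q|b|)$ and $b_0p\equiv qb'$ mod $j$. This leaves at most $(B|b|/j+1)^2$ values of $p$. Summing over $j>K|b|^6$ and over $b$, the number of bad $p$ is at most
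\[
2B^2K^{-1}\sum_{b\neq0}|b|^{-4}+O(q^{7/5}),
\]
which is less than $B^2/2$ for a large absolute constant $K$.

Now, given $p_n/q_n$, choose a prime $q_{n+1}\in[q_n^{400},2q_n^{400}]$ and a good $p_{n+1}$ with $|p_{n+1}/q_{n+1}-p_n/q_n|\leq q_n^{-30}/2$. The limit is admissible. We can start anywhere, and at each step there are many choices leading to distinct limits.

For the last claim, let $k\neq0$ and $|k_0+k\cdot\alpha|\leq1/2$. Take $q\in\cQ$ between $C|k|^{10}$ and $(C|k|^{10})^\kappa$, with $C$ large. Suppose that $k_0q+k\cdot p=0$, and let $b=(0,k_2,-k_1)$. Then $b\times(q,p)$ is parallel to $(k_0,k)$ and has length at least $q|k|$. Its gcd is thus at least a constant times $q$, against (A2). Hence $|k_0+k\cdot\alpha|\geq q^{-1}-|k|q^{-30}\geq(2q)^{-1}$.
\end{proof}

From now on $\alpha$ is a fixed admissible vector.

\section{Cocycles in $\T^2\times SU(2)$}

\subsection{The dynamics}

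For $A\in C^\infty(\T^2,G)$, the cocycle $(\alpha,A)$ is the map $(x,S)\mapsto(x+\alpha,A(x)S)$. Its iterates are given by $A_n(x)=A(x+(n-1)\alpha)\cdots A(x)$. The associated unitary operator is $f\mapsto A^{-1}f(\cdot+\alpha)$.

For $q\in\cQ$ and $r=p/q$, the \emph{monodromy} is
\[
M_q(A)(x)=A(x+(q-1)r)\cdots A(x+r)A(x).
\]
It satisfies
\begin{equation}\label{equiv}
M_q(A)(x+r)=A(x)\,M_q(A)(x)\,A(x)^{-1}.
\end{equation}

\subsection{Conjugation and classes of cocycles}

A map $B:\T^2\to G$ conjugates $A$ to $B(\cdot+\alpha)AB^{-1}$. A cocycle is \emph{reducible} if it is smoothly conjugate to a constant. It is \emph{almost reducible} if it has smooth conjugates $S_je^{F_j}$, with $S_j$ constant and $F_j\to0$ in $C^\infty$. The following result is needed only for the last assertion of theorem \ref{main}(c).

\begin{thm}[{\cite{Kri99a}, \cite[Theorem 3.1 and \S4.3]{Kar17}}]\label{local}
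Let $\alpha$ be Diophantine and let $A$ be close enough to a constant in $C^\infty$. There are $\delta,\lambda>0$, a sequence $N_{j+1}=N_j^{1+\delta}\to\infty$ and conjugations $H_j$ with $\|H_j\|_{C^1}=O(N_j^\lambda)$, which take $A$ to $S_je^{F_j}$, where $\|F_j\|_{C^s}=O(N_j^{-a})$ for all $s$ and $a$.
\end{thm}

It follows that almost reducibility is an open condition. Also, $\|\partial A_n\|_0=O(N_j^\lambda+nN_j^{-a})$ for all $j$. Taking $N_j$ between two small powers of $n$, we see that every almost reducible cocycle satisfies
\begin{equation}\label{subpoly}
\|\partial A_n\|_0=O(n^\epsilon)\quad\text{for every }\epsilon>0.
\end{equation}

Our scheme propagates the following property.

\begin{defn}
For $q\in\cQ$, the map $A$ is \emph{$q$-twisted} if $|\im M_q(A)|\geq q^{-7}$ everywhere and the axis of $M_q(A)$ has non-zero degree.
\end{defn}

\section{Propagation of the twist}

Put $\theta=26\tau+200$ and $P_0=200\theta$. The next proposition is one step of the scheme.

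\begin{prop}\label{step}
For each integer $P\geq P_0$ there is $q_*(P)$ with the following property. Let $q,q'\in\cQ$, with $q\geq q_*(P)$ and $q^P\leq q'\leq q^{\kappa P}$. There is a random trigonometric polynomial $X:\T^2\to\fg$, of degree at most $q^{4\theta}$, such that for every $q$-twisted $A$ with $\|A\|_{6\kappa P,q^5}\leq2$,
\[
\PP\big(\|X\|_0\leq q'^{-3}\text{ and }Ae^X\text{ is }q'\text{-twisted}\big)\geq1-(\log q)^{-1/2}.
\]
\end{prop}

In this section $A,P,q,q'$ are as in the proposition. The constants $C$ and those in $O(\cdot)$ depend only on $\alpha$ and $P$, and $q$ is large in terms of them. We set
\[
N=q^\theta,\qquad L=N^2,\qquad s=3\kappa P+5,\qquad \cH=\cH_{s,L},
\]
so that $L^{100}\leq q'\leq L^{\kappa P}$. We write $\sigma_0$ for the axis of $M_q(A)$.

\subsection{An almost invariant axis}

\begin{lem}\label{adiab}
There are smooth maps $\sigma:\T^2\to\mathbb S^2$ and $A':\T^2\to G$ such that
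\[
Ad(A'(x))\sigma(x)=\sigma(x+\alpha),\qquad \|\sigma-\sigma_0\|_0\leq q^{-1},\qquad\|A-A'\|_0\leq q'^{-11},
\]
and $\|\sigma\|_{s+\tau+4,q^{13}}+\|A'\|_{s+\tau+4,q^{13}}\leq C$.
\end{lem}

\begin{proof}
Write $M_q(A)=e^{\vartheta\sigma_0}$, with $\sin\vartheta\geq q^{-7}$, and let $|\cdot|_j=\|\cdot\|_{j,q^{13}}$ for $j\leq6\kappa P$. Since $\|A\|_{j,q^6}\leq1+1/q$, the partial products of $M_q(A)$ are bounded by $e$ in $\|\cdot\|_{j,q^6}$. Each derivative of $\sigma_0$ or of $\cot\vartheta$ costs a factor $O(q^6/\sin\vartheta)$. Thus $|\sigma_0|_j\leq C$ and $|\cot\vartheta|_j\leq Cq^7$.

Let
\[
U_0f=Ad(A^{-1})f(\cdot+p/q),\qquad Vf=Ad(A^{-1})f(\cdot+\alpha).
\]
By (A1), $|(V-U_0)f|_{j-1}\leq Cq^{-17}|f|_j$. By \eqref{equiv}, $U_0$ fixes $\sigma_0$ and preserves the fields orthogonal to $\sigma_0$. On these fields $U_0^q=e^{-2i\vartheta}$, so that
\[
(U_0-1)^{-1}=\tfrac12(i\cot\vartheta-1)\sum_{0\leq t<q}U_0^t .
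\]
This operator has norm at most $Cq^8$ for $|\cdot|_j$.

Let $\pr$ be the projection on $\sigma_0^\perp$. Starting from $w_0=0$, define
\[
\sigma^{(l)}=\sqrt{1-|w_l|^2}\,\sigma_0+w_l,\qquad w_{l+1}=-(U_0-1)^{-1}\pr(V-U_0)\sigma^{(l)}.
\]
By induction, $|w_{l+1}-w_l|_{6\kappa P-l-1}\leq(Cq^{-9})^{l+1}$ for $l\leq2\kappa P$. Moreover
\[
\pr(V\sigma^{(l)}-\sigma^{(l)})=(U_0-1)(w_l-w_{l+1}).
\]
Take $\sigma=\sigma^{(l)}$ with $l=2\kappa P$, and note that $6\kappa P-l-1\geq s+\tau+4$. The unit vectors $V\sigma$ and $\sigma$ are both close to $\sigma_0$, so their difference is at most twice its projection. Hence $\|V\sigma-\sigma\|_0\leq q^{-8l}\leq q'^{-16}$.

Finally, multiply $A(x)$ on the left by the element closest to $1$ that rotates $Ad(A(x))\sigma(x)$ to $\sigma(x+\alpha)$. This element is a smooth function of the two nearby vectors, and the product is $A'(x)$.
\end{proof}

\subsection{The periodic model}

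From now on $r=p'/q'$ is the approximation with denominator $q'$. Let $\cL$ be the complex line bundle with fibers $\sigma(x)^\perp$, and let $f_\cL$ denote the component in $\cL$ of a map $f:\T^2\to\fg$. Given a connection $\nabla$, we write $T_u=\exp\nabla_u$. Thus $T_uf(x)$ is the parallel transport of $f(x+u)$ to $x$ along the segment. We write $u^\perp$ for $u\in\R^2$ rotated by $\pi/2$.

\begin{lem}\label{model}
There exist a metric connection $\nabla=d+\Theta$ on $\T^2\times\fg$ with $\nabla\sigma=0$, a smooth map $\tilde A:\T^2\to G$, an integer $c$ and a vector $m\in\Z^2$ with the following properties. Here $Uf=Ad(\tilde A^{-1})f(\cdot+r)$.
\begin{enumerate}
\item[(i)] $\|\sigma\|_{s,N}\leq2$, $\|\Theta\|_{s,N}\leq N$, $\|A-\tilde A\|_0\leq q'^{-10}$ and $U\sigma=\sigma$.
\item[(ii)] $|c|\leq N$ and $q'/N\leq|m|\leq q'N$. On sections of $\cL$,
\begin{equation}\label{weyl}
T_uT_{u'}=e^{2\pi ic\,u^\perp\cdot u'}T_{u'}T_u,\qquad UT_u=e^{2\pi i\,m\cdot u/q'}T_uU.
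\end{equation}
\item[(iii)] $M_{q'}(\tilde A)=e^{\phi\sigma}$, where $\phi(x)=\pi m\cdot x+\phi_0$ mod $2\pi$.
\item[(iv)] Every non-zero vector of $\Z^2+\Z r$ orthogonal to $m$ is longer than $1/N$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\nabla^0f=df-(\sigma\times d\sigma)\times f$, which on $\cL$ is $f\mapsto(df)_\cL$. Let $U'f=Ad(A'^{-1})f(\cdot+\alpha)$. On sections of $\cL$,
\[
U'\nabla^0U'^{-1}=\nabla^0+2\pi ia,\qquad a=\pi^{-1}\langle A'^{-1}dA',\sigma\rangle .
\]
Let $v\in\R^2$ be the mean of the $1$-form $a$, so that $|v|\leq Cq^{13}$. By lemma \ref{arith}, the equation $\eta(\cdot+\alpha)-\eta=v-a$ has a solution with $\|\eta\|_{s,q^{13}}\leq Cq^{13(\tau+4)}$. Put $\nabla=\nabla^0+2\pi\eta\,\sigma\times\cdot$. The bound on $\Theta$ follows, and on $\cL$
\[
U'\nabla U'^{-1}=\nabla+2\pi iv .
\]

The curvature of $\cL$ is therefore invariant under translation by $\alpha$, hence constant. Since $\cL=\sigma^*T\mathbb S^2$, this gives the first relation in \eqref{weyl}, with $c=\pm2\deg\sigma$. As $\sigma$ is homotopic to $\sigma_0$, we have $0<|c|\leq Cq^{26}$.

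For $u\in\Z^2$, the operator $T_u$ is multiplication by a function. Conjugating it by $U'$ or by $T_\alpha$ translates this function by $\alpha$. Comparing the two results gives $v\equiv c\alpha^\perp$ mod $\Z^2$.

Now set $U=T_{r-\alpha}U'$. It fixes $\sigma$ and has the form $f\mapsto R(\cdot)f(\cdot+r)$, with $R(x)\in SO(3)$ within $CNq'^{-30}$ of $Ad(A'(x)^{-1})$. Lifting $R^{-1}$ near $A'$ defines $\tilde A$ and proves (i). The second relation in \eqref{weyl} holds with
\[
m/q'=v+c(r-\alpha)^\perp=w^\perp,\qquad w=cr-k,
\]
for some $k\in\Z^2$. In particular $m\in\Z^2$. Moreover
\[
C^{-1}q^{-26\tau}\leq\gamma|c|^{-\tau}-|c|q'^{-30}\leq|w|\leq Cq^{13},
\]
which completes (ii).

The monodromy of $\tilde A$ commutes with $\sigma$, so it equals $e^{\phi\sigma}$ for some $\phi:\T^2\to\R/2\pi\Z$. Then $U^{q'}=e^{-2i\phi}$ on $\cL$. By \eqref{weyl}, $2\phi(x+u)=2\phi(x)+2\pi m\cdot u$, which is (iii).

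For (iv), let $tr-k'$ generate the intersection of $\Z^2+\Z r$ with $\R w$, and write $w=j(tr-k')$. Let $b=(c,k)$, so that $|b|\leq Cq^{26}$. Since $(q',p')$ is primitive, $b-j(t,k')$ is an integer multiple of it. Hence $j$ divides $b\times(q',p')$, and (A2) gives $|j|\leq Cq^{156}$. Thus $|w|/|j|>1/N$.
\end{proof}

Since $L\geq N$, part (i) shows that the norm of $\cH$ is equivalent, with constants $C$, to $\sum_{j\leq s}L^{-j}\|\nabla^jf\|_{L^2}$. Note also that $\nabla$ commutes with $f\mapsto f_\cL$.

\subsection{The linear obstruction}

Put $\bn=m/|m|$, $\bt=\bn^\perp$ and $\nu=|m|/q'\in[1/N,N]$. The set
\[
\Gamma=\{x:\sin\phi(x)=0\}
\]
is a union of closed geodesics of direction $\bt$, spaced by $1/|m|$, of total length $|m|$. By \eqref{equiv}, $\cos\phi$ is invariant under translation by $r$, and so is $\Gamma$. By (iv), an arc of $\Gamma$ of length at most $1/N$ has $q'$ pairwise disjoint translates by multiples of $r$.

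Over $\Gamma$ we have $U^{q'}=1$. We call a section of $\cL$ over $\Gamma$ \emph{invariant} if $U$ fixes it. For $f:\T^2\to\fg$, the section
\[
\Pi f=\sum_{0\leq t<q'}U^tf_\cL\,\Big|_\Gamma
\]
is invariant. By \eqref{weyl}, $\nabla_\bt$ commutes with $U$ and with $\Pi$.

The next lemma bounds $\Pi$ from above and from below by the same quantity
\[
\varsigma=L\sqrt{q'} .
\]
The point is that frequencies of order $L$, far below $q'$, suffice to prescribe $\Pi f$.

\begin{lem}\label{obstr}
\begin{enumerate}
\item[(i)] For $f\in\cH$ and $x\in\Gamma$,
\[
|\Pi f(x)|+L^{-1}|\nabla_\bt\Pi f(x)|\leq C\varsigma\|f\|_\cH .
\]
\item[(ii)] There is a linear map $\mathcal R$, defined on smooth invariant sections $y$, such that $\Pi\mathcal Ry=y$ and
\[
\|\mathcal Ry\|_\cH\leq\frac{C}{q'\sqrt L}\sum_{j\leq s}L^{-j}\|\nabla_\bt^jy\|_{L^2(\Gamma)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $y$ invariant and $\chi$ real, bounded and supported in $[-2,2]$, define a section on the whole torus by
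\[
S_\chi y(x)=\sum_{u\in\R:\ x+u\bn\in\Gamma}\chi(Lu)\,(T_{u\bn}y)(x).
\]
By \eqref{weyl}, $U^tS_\chi y$ is the same sum with the extra factor $e^{2\pi it\nu u}$. For $x\in\Gamma$ we have $u=j/|m|$, and this factor is $e^{2\pi itj/q'}$. Summing over $t$ keeps only the $u\in\nu^{-1}\Z$. Since $L/\nu>2$, we get
\begin{equation}\label{inverse}
\Pi S_\chi y=q'\chi(0)\,y .
\end{equation}

For any section $f$ of $\cL$, unfolding the sum and using the invariance of $y$ give, respectively,
\begin{equation}\label{dual}
\int_{\T^2}\langle S_\chi y,f\rangle=\int_\Gamma\Big\langle y,\int_\R\chi(Lu)T_{-u\bn}f\,du\Big\rangle,
\qquad
\int_\Gamma\langle y,f\rangle=\frac1{q'}\int_\Gamma\langle y,\Pi f\rangle .
\end{equation}
Suppose $\chi$ is supported in $[-1,1]$, and take $f=S_\chi y$. The inner integral is then $L^{-1}S_{\tilde\chi}y$, with $\tilde\chi(z)=\int\chi(u)\chi(u+z)\,du$. So \eqref{inverse} and \eqref{dual} give the identity
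\begin{equation}\label{isom}
\|S_\chi y\|_{L^2(\T^2)}=L^{-1/2}\|\chi\|_{L^2}\|y\|_{L^2(\Gamma)} .
\end{equation}

To prove (ii), fix a smooth $\chi$ supported in $[-1,1]$ with $\chi(0)=1$, and set $\mathcal R=S_\chi/q'$. The definition and \eqref{weyl} give
\[
\nabla_\bn S_\chi y=-LS_{\chi'}y,\qquad \nabla_\bt S_\chi y=S_\chi\nabla_\bt y\pm2\pi icL^{-1}S_{z\chi(z)}y .
\]
Since $|c|\leq L$, the estimate follows by iterating these formulas and applying \eqref{isom}.

To prove (i), we may assume $f=f_\cL$. Integration by parts gives
\[
f=\int_0^1T_{-z\bn/L}f\,dz+L^{-1}\int_0^1(1-z)\,T_{-z\bn/L}\nabla_\bn f\,dz .
\]
Pair this over $\Gamma$ with $y=\Pi f$, and use \eqref{dual} and \eqref{isom}. We obtain
\[
\|y\|^2_{L^2(\Gamma)}=q'\int_\Gamma\langle y,f\rangle\leq q'L^{1/2}\|y\|_{L^2(\Gamma)}\big(\|f\|_{L^2}+L^{-1}\|\nabla f\|_{L^2}\big).
\]
The same bound applies with $f$ replaced by $L^{-j}\nabla_\bt^jf$, for $j=1,2$. On an arc $I\subset\Gamma$ of length $1/L$ we have the Sobolev inequality
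\begin{equation}\label{sobolev}
\sup_I|y|^2\leq CL\int_I\big(|y|^2+L^{-2}|\nabla_\bt y|^2\big).
\end{equation}
For invariant $y$, the integral over $I$ is at most $1/q'$ times the integral over $\Gamma$. Hence $|\Pi f(x)|^2\leq C(L/q')\,q'^2L\|f\|_\cH^2$, and likewise for $L^{-1}\nabla_\bt\Pi f$.
\end{proof}

\subsection{Proof of proposition \ref{step}}

Let $Z$ be the standard Gaussian vector of $\cH$, and put
\[
X=q'^{-4}\bar Z .
\]
Its law does not depend on $A$, and its degree is at most $L^2=q^{4\theta}$. By \eqref{gauss} and the choice of $s$, outside an event of probability $C/L$ we have
\begin{equation}\label{size}
\|Z\|_{C^1}\leq L^4,\qquad\|Z-\bar Z\|_0\leq q'^{-3},
\end{equation}
and then $\|X\|_0\leq q'^{-3}$. Let $h=\sum_{0\leq t<q'}U^tZ_\cL$, a section of $\cL$ whose restriction to $\Gamma$ is $\Pi Z$.

\subsubsection*{Independent bumps}

Fix $\rho\in C_c^\infty(0,1)$ equal to $1$ on $[\frac14,\frac34]$. Fix a smooth real function $\psi$ equal to $0$ on $[0,\frac13]$ and to $2\pi$ on $[\frac23,1]$.

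Let $I_1,\dots,I_J$ be arcs of $\Gamma$ of length $1/L$, whose translates by multiples of $r$ all have disjoint interiors. Parametrize $I_a$ by $[0,1]$, and trivialize $\cL$ along it by parallel transport. Let $y_a$ and $y_a'$ be the invariant sections, supported on the translates of $I_a$, that equal $\rho$ and $\rho e^{i\psi}$ on $I_a$. For $j\leq s$, their $j$-th derivatives have norm $O(L^j\sqrt{q'/L})$ in $L^2(\Gamma)$.

By lemma \ref{obstr}(ii), there is $c_0>0$, depending only on $\alpha$ and $P$, such that
\[
(\xi_a,\xi_a')_a\longmapsto c_0\varsigma\,\mathcal R\sum_a(\xi_ay_a+\xi'_ay_a')
\]
has norm at most $1$ from $\C^{2J}$ to $\cH$. By \eqref{split}, we may therefore write
\begin{equation}\label{bumps}
h|_\Gamma=h'+c_0\varsigma\sum_a(\xi_ay_a+\xi_a'y_a').
\end{equation}
The real and imaginary parts of the $\xi_a,\xi_a'$ are independent $\mathcal N(0,1)$ variables, independent of $h'$. Lemma \ref{obstr}(i) and \eqref{sobolev} give
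\begin{equation}\label{rest}
\EE\sup_{I_a}|h'|^2\leq C\varsigma^2 .
\end{equation}

\subsubsection*{A lower bound on $\Gamma$}

Apply \eqref{bumps} to one arc centered at a given $x\in\Gamma$. We get
\[
\PP\big(|h(x)|\leq2q'^{-1/2}\big)\leq\frac{C}{q'\varsigma^2}=\frac{C}{q'^2L^2}.
\]
The quotient of $\Gamma$ by $r$ is a union of circles longer than $1/N$, of total length $\nu\leq N$. It has a $q'^{-2}$-dense subset with at most $2Nq'^2$ points. Under \eqref{size} we have $|\nabla_\bt h|\leq Cq'NL^4\leq q'^{3/2}$. Hence, outside an event of probability $C/L$, we have \eqref{size} together with
\begin{equation}\label{lower}
\min_\Gamma|h|\geq q'^{-1/2}.
\end{equation}

\subsubsection*{The perturbed monodromy}

Assume \eqref{size} and \eqref{lower}. Then $Ae^X=\tilde A(1+q'^{-4}Z)+O(q'^{-7})$. Expanding the product of $q'$ factors,
\[
M:=M_{q'}(Ae^X)=e^{\phi\sigma}\Big(1+q'^{-4}\sum_{0\leq t<q'}U^tZ\Big)+O(q'^{-11/2}).
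\]
Consequently,
\[
\langle\im M,\sigma\rangle=\sin\phi+O(L^4q'^{-3}),\qquad(\im M)_\cL=q'^{-4}e^{i\phi}h+O(q'^{-11/2}).
\]
We compare $\im M$ with
\[
W_h=\sin\phi\,\sigma+q'^{-4}e^{i\phi}h .
\]

Where $|\sin\phi|\geq q'^{-5/2}$, the components of $\im M$ and $W_h$ along $\sigma$ have the same sign and modulus at least $q'^{-5/2}/2$. Any other point is within $q'^{-5/2}/|m|$ of $\Gamma$. By \eqref{weyl},
\[
|\nabla h|\leq q'\big(\|\nabla Z\|_0+2\pi|m|\,\|Z\|_0\big)\leq Cq'|m|L^4,
\]
so $|h|\geq q'^{-1/2}/2$ at such a point. There, the component of $W_h$ in $\cL$ has modulus at least $q'^{-9/2}/2$, and that of $\im M$ differs from it by $O(q'^{-11/2})$.

In both cases, the segment from $W_h$ to $\im M$ stays at distance at least $q'^{-7}$ from $0$. Thus $Ae^X$ is $q'$-twisted provided $D(h):=\deg W_h$ is not zero.

\subsubsection*{The degree}

The integer $D(h)$ is defined whenever $h$ has no zero on $\Gamma$. By linear interpolation, it depends only on $h|_\Gamma$. For two such sections,
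\begin{equation}\label{degree}
D(\tilde h)-D(h)=\pm\sum_{\Gamma'}(\cos\phi)|_{\Gamma'}\;\mathrm{wind}_{\Gamma'}(\tilde h/h),
\end{equation}
where $\Gamma'$ runs over the components of $\Gamma$, oriented by $\bt$. To see this, join $h$ to $\tilde h$ by a generic homotopy $h_t$. The left side is the signed number of zeros of $W_{h_t}$ in $\T^2\times[0,1]$, and these are the zeros of $h_t$ in $\Gamma\times[0,1]$. At such a zero the derivative is block triangular, with diagonal blocks $\partial_\bn\sin\phi=\pi|m|\cos\phi$ and $\pm q'^{-4}\nabla h_t$. Multiplication by $-1$ preserves the orientation of $\cL$, and \eqref{degree} follows.

Use \eqref{bumps} with $J=N$ consecutive arcs filling an arc of length $1/N$. Let $\lambda^2=\frac12\log J$. Call the index $a$ \emph{quiet} if $\sup_{I_a}|h'|\leq c_0\varsigma\lambda$. Call it \emph{pivotal} if it is quiet and $\big||\xi_a|-|\xi_a'|\big|>\lambda$.

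By \eqref{rest} and Markov's inequality, at least half of the indices are quiet, outside an event of probability $C/\log J$. Given $h'$, the quiet indices are pivotal independently, each with probability at least
\[
\PP(|\xi_a'|\leq1)\,e^{-(\lambda+1)^2/2}\geq J^{-1/2}.
\]
By Chebyshev's inequality, there are then at least $J^{1/2}/4$ pivotal indices, outside a further event of probability $CJ^{-1/2}$.

Let $a$ be pivotal, say with $|\xi_a|>|\xi_a'|+\lambda$, and let $\tilde h$ be obtained by exchanging $\xi_a$ and $\xi_a'$. Then $\tilde h=h$ on $\Gamma$, except on the middle third of $I_a$ and its translates. On this middle third,
\[
\Big|\frac{h}{c_0\varsigma\,\xi_a}-1\Big|<1,\qquad\Big|\frac{\tilde h}{c_0\varsigma\,\xi_ae^{i\psi}}-1\Big|<1 .
\]
So neither section vanishes there, and $\tilde h/h$ winds exactly once. The functions $\tilde h/h$ and $\cos\phi$ are invariant under translation by $r$. By \eqref{degree}, the exchange changes $D$ by $\pm q'$, whatever is done on the other arcs.

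Now condition on $h'$, on the pairs $(\xi_a,\xi_a')$ that are not pivotal, and on the unordered pivotal pairs. This determines whether $h$ vanishes on $\Gamma$. The orders of the pivotal pairs are independent fair coins. Hence $D(h)/q'$, when defined, is a translate of a binomial variable with at least $J^{1/2}/4$ trials. It takes any given value with probability at most $CJ^{-1/4}$.

Altogether, the probability of failure is at most $C/\log q$, which is less than $(\log q)^{-1/2}$ for large $q$. \qed

\section{Proof of theorem \ref{main}}

\subsection{The first step}

\begin{lem}\label{first}
For large $q\in\cQ$ there is a random smooth map $B:\T^2\to G$, with $\|\partial^jB\|_0\leq C_jq^{4|j|}$ for all $j$, such that for every $F$ with $\|\partial F\|_0\leq q$,
\[
\PP(FB\text{ is }q\text{-twisted})\geq1-Cq^{-1/8}.
\]
The constants are absolute.
\end{lem}

\begin{proof}
We take $B=B_1B_2$. The first factor moves the monodromy away from $\pm1$, and the second makes the degree random. Note that the points of an orbit of $p/q$ are at least $1/q$ apart.

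Choose bump functions $\chi_a$, supported in discs of radius $q^{-2}$, with bounded overlap and $\partial^j\chi_a=O(q^{2|j|})$, such that the sets $\{\chi_a=1\}$ cover $\T^2$. Let $B_1=\prod_a\exp(\chi_a\xi_a)$, in a fixed order. Here the $\xi_a\in\fg$ are independent, $|\xi_a|\leq\pi$, and $e^{\xi_a}$ is Haar distributed.

Let $M=M_q(FB_1)$. For each $x$, the product $M(x)$ contains some factor $e^{\xi_a}$, and no other factor depends on this $\xi_a$. So $M(x)$ is Haar distributed, and $\PP(|\im M(x)|\leq2q^{-7})\leq Cq^{-21}$. Since $\|\partial M\|_0\leq Cq^3$, a net of $Cq^{20}$ points shows that $|\im M|\geq q^{-7}$ everywhere, outside an event of probability $C/q$.

Let $\Sigma\subset G$ be a great $2$-sphere through $1$. It is invariant under $S\mapsto\pm S^{-1}$. Fix a smooth map $\beta:\R^2\to\Sigma$ of degree one, equal to $1$ outside the unit disc. Take $J=\lfloor q^{1/4}\rfloor$ disjoint discs $D_a$, with centers $x_a$ and radius $q^{-4}$, inside a set of diameter less than $1/q$. Let $\epsilon_a\in\{0,1\}$ be new independent fair coins. Put $B_2(x)=\beta(q^4(x-x_a))$ on the discs with $\epsilon_a=1$, and $B_2=1$ elsewhere.

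Outside an event of probability $Cq^{-1/4}$, every $M(x_a)$ is at distance at least $q^{-1/2}$ from $\Sigma$. On $D_a$, the map $M$ varies by $O(1/q)$ and $M_q(FB)=MB_2$. So this monodromy stays at distance at least $q^{-1/2}/2$ from $\pm1$ on $D_a$. By \eqref{equiv} the same holds on the translates of $D_a$, and elsewhere $M_q(FB)=M$.

Contract $\beta$ to the constant $1$ through one of the hemispheres bounded by $\Sigma$. Exactly one of the points $\pm M(x_a)^{-1}$ lies in this hemisphere. The resulting homotopy of monodromies on $D_a$ thus has degree $\pm1$ over one of the points $\pm1$, and degree $0$ over the other. On each translate of $D_a$ the homotopy is a continuous conjugate of this one, by \eqref{equiv}, so it has the same degrees. By \S\ref{sec group}, the axis of $M_q(FB)$ has degree $D_0+q\sum_a\pm\epsilon_a$, where $D_0$ and the signs do not depend on the coins. This vanishes with probability at most $CJ^{-1/2}$.
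\end{proof}

\subsection{The scheme}

The group $C^\infty(\T^2,G)$ is Polish, so there is a compact set $\mathcal K$ with $\mu(\mathcal K)>1-\varepsilon/2$. We will choose denominators $q_n\in\cQ$ and integers $P_n\geq P_0$ with $q_n^{P_n}\leq q_{n+1}\leq q_n^{\kappa P_n}$. Let $B$ be given by lemma \ref{first} for $q_1$, and $X_n$ by proposition \ref{step} for $(P_n,q_n,q_{n+1})$, all independent. Put
\[
A^{(1)}=FB,\qquad A^{(n+1)}=A^{(n)}e^{X_n}.
\]

Suppose that $F\in\mathcal K$ and that $\|X_i\|_0\leq q_{i+1}^{-3}$ for $i<n$. Bernstein's inequality and submultiplicativity give, for every $j$,
\[
\|A^{(n)}\|_{j,q_n^5}\leq(1+C_j/q_n)^2\exp\Big(2\sum_iq_{i+1}^{-3}\Big),
\]
with $C_j$ depending only on $j$ and $\mathcal K$. Hence there are numbers $q_{**}(P)\geq q_*(P)$, depending only on $P$, $\alpha$ and $\mathcal K$, such that $q_n\geq q_{**}(P)$ implies $\|A^{(n)}\|_{6\kappa P,q_n^5}\leq2$.

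Take $q_1\geq q_{**}(P_0)$ large. Given $q_n$, let $P_n$ be the largest $P\in[P_0,P_0+n]$ with $q_n\geq q_{**}(P)$, and pick $q_{n+1}\in\cQ\cap[q_n^{P_n},q_n^{\kappa P_n}]$. These choices are deterministic, and $P_n\to\infty$.

Fix $F\in\mathcal K$. Apply lemma \ref{first}, and then proposition \ref{step} conditionally on the previous steps. With probability at least
\[
1-Cq_1^{-1/8}-\sum_n(\log q_n)^{-1/2}
\]
we obtain
\begin{equation}\label{good}
A^{(n)}\text{ is }q_n\text{-twisted and }\|X_n\|_0\leq q_{n+1}^{-3}\quad\text{for all }n.
\end{equation}
Since $\log q_{n+1}\geq P_0\log q_n$, this probability exceeds $1-\varepsilon/2$ when $q_1$ is large. Condition \eqref{good} is Borel in $(F,B,X_1,X_2,\dots)$. By Fubini's theorem, there is a realization of $B,X_1,X_2,\dots$ for which it holds on a Borel set of $F\in\mathcal K$ of measure greater than $1-\varepsilon$.

For this realization and every $j$,
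\[
\|X_n\|_{C^j}\leq C_j\,q_n^{4\theta j-3P_n},
\]
which is summable because $P_n\to\infty$. Therefore
\[
A_0=Be^{X_1}e^{X_2}\cdots
\]
converges in $C^\infty$.

\subsection{The limit cocycle}

Let $F\in\mathcal K$ satisfy \eqref{good}, and let $A=FA_0$. Let $\sigma_n,\phi_n,m_n$ be given by lemmas \ref{adiab} and \ref{model} applied to $A^{(n)}$, and put $N_n=q_n^\theta$. By \eqref{good}, lemma \ref{model} and (A1),
\begin{equation}\label{limit}
M_{q_{n+1}}(A^{(n+1)})=e^{\phi_n\sigma_n}+O(q_{n+1}^{-2}),\qquad A_{q_{n+1}}=e^{\phi_n\sigma_n}+O(q_{n+1}^{-2}),
\end{equation}
with constants independent of $n$. In addition,
\begin{equation}\label{fast}
q_{n+1}\alpha\to0\ \text{ in }\T^2,\qquad\|\partial\sigma_n\|_0=O(N_n)=o(|m_n|),\qquad|m_n|\geq q_{n+1}^{1-\theta/P_n}.
\end{equation}
So on any segment of length $2/|m_n|$ in the direction of $m_n$, the angle $\phi_n$ takes every value, while $\sigma_n$ is constant up to $o(1)$.

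\subsubsection*{Proof of (c)}

By \eqref{limit}, the real part of $A_{q_{n+1}}$ varies by $2-o(1)$ over a distance $1/|m_n|$. Hence $\|\partial A_{q_{n+1}}\|_0\geq|m_n|=q_{n+1}^{1-o(1)}$. On the other hand, $\|\partial A_t\|_0\leq t\|\partial A\|_0$ for all $t$. By \eqref{subpoly}, the cocycle is not almost reducible.

\subsubsection*{Proof of (b)}

For smooth $f,f':\T^2\to\C^2$, \eqref{limit} and \eqref{fast} give
\[
\int\big\langle A_{q_{n+1}}(x)f(x),f'(x+q_{n+1}\alpha)\big\rangle\,dx=\int\big\langle(\cos\phi_n+\sin\phi_n\,\sigma_n)f,f'\big\rangle\,dx+o(1).
\]
Integrating by parts in the direction of $m_n$, the last integral is $O(N_n/|m_n|)$, which tends to $0$. By density, the powers of order $q_{n+1}$ of the unitary operator tend weakly to $0$. It therefore has no eigenvector. A measurable conjugation to a constant would provide one.

\subsubsection*{Proof of (a)}

By lemma \ref{adiab}, $\sigma_{n+1}$ is within $1/q_{n+1}$ of the axis of $M_{q_{n+1}}(A^{(n+1)})$. So \eqref{limit} gives
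\begin{equation}\label{flip}
\sigma_{n+1}=\operatorname{sign}(\sin\phi_n)\,\sigma_n+O(1/q_{n+1})\quad\text{where }|\sin\phi_n|\geq1/q_{n+1}.
\end{equation}
The excluded set has measure at most $1/q_{n+1}$. By the Borel--Cantelli lemma, the lines $\R\sigma_n(x)$ converge almost everywhere to a measurable line field $\ell(x)\subset\fg$.

By lemma \ref{adiab} and \eqref{good}, $Ad(A)\sigma_n-\sigma_n(\cdot+\alpha)\to0$ uniformly. Thus $Ad(A(x))\ell(x)=\ell(x+\alpha)$ almost everywhere. A measurable map $\T^2\to G$ rotating $\ell(x)$ to a fixed line conjugates $A$ into the stabilizer of that line, which is the normalizer of a maximal torus. The non-constant function $(x,S)\mapsto Ad(S^{-1})\ell(x)$ is invariant, so the cocycle is not ergodic.

Now let $H\subset G$ be a closed subgroup, and let $\zeta:\T^2\to G/H$ be continuous with $A(x)\zeta(x)=\zeta(x+\alpha)$. We claim that $H=G$.

Given $x\in\T^2$ and $t\in\R$, apply the relation $A_{q_{n+1}}\zeta=\zeta(\cdot+q_{n+1}\alpha)$ at a point within $2/|m_n|$ of $x$ where $\phi_n=t$. By \eqref{limit}, \eqref{fast} and uniform continuity,
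\begin{equation}\label{stab}
\sup_{x,t}\ \operatorname{dist}\big(e^{t\sigma_n(x)}\zeta(x),\zeta(x)\big)\longrightarrow0 .
\end{equation}
Fix $x$, and consider the segment of length $2/|m_n|$ issued from $x$ in the direction of $m_n$. By \eqref{flip}, $\sigma_{n+1}$ takes on it values close to $\sigma_n(x)$ and values close to $-\sigma_n(x)$. The segment thus contains a point $x_n$ with $\sigma_{n+1}(x_n)\perp\sigma_n(x)$, and $x_n\to x$. Along a subsequence, these two vectors converge to orthogonal unit vectors $u$ and $u'$. By \eqref{stab}, both circles $e^{\R u}$ and $e^{\R u'}$ fix $\zeta(x)$. They generate $G$, which proves the claim.

A continuous conjugation of $A$ into $H$ yields such a map $\zeta$, so there is none when $H\neq G$.

Finally, let $Y\subset\T^2\times G$ be a minimal set. It projects onto $\T^2$. Its right translates are minimal too, so each of them is equal to $Y$ or disjoint from it. The fibers of $Y$ are therefore cosets of the closed subgroup $H=\{S:YS=Y\}$. They define an invariant map $\zeta:\T^2\to G/H$ whose graph is closed, so that $\zeta$ is continuous. By the claim, $H=G$, that is, $Y=\T^2\times G$. This completes the proof of theorem \ref{main}. \qed

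\begin{thebibliography}{MRH17}

\bibitem[AALR]{AALR} E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Scaling theory of localization: absence of quantum diffusion in two dimensions, \emph{Phys. Rev. Lett.} \textbf{42} (1979), 673--676.

\bibitem[Chr72]{Chr72} J. P. R. Christensen, On sets of Haar measure zero in abelian Polish groups, \emph{Israel J. Math.} \textbf{13} (1972), 255--260.

\bibitem[CMC19]{CMC19} P. J. D. Crowley, I. Martin and A. Chandran, Topological classification of quasiperiodically driven quantum systems, \emph{Phys. Rev. B} \textbf{99} (2019). arXiv:1808.07884.

\bibitem[Eli02]{Eli02} L. H. Eliasson, Ergodic skew-systems on $\T^d\times SO(3,\R)$, \emph{Ergodic Theory Dynam. Systems} \textbf{22} (2002), 1429--1449.

\bibitem[FK18]{FK18} B. Fayad and R. Krikorian, Some questions around quasi-periodic dynamics, \emph{Proc. ICM 2018}. arXiv:1809.10375.

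\bibitem[Fur61]{Fur61} H. Furstenberg, Strict ergodicity and transformation of the torus, \emph{Amer. J. Math.} \textbf{83} (1961), 573--601.

\bibitem[HPZ24]{HPZ24} X. Hou, Y. Pan and Q. Zhou, Dynamical classification of analytic one-frequency quasi-periodic $SO(3,\R)$-cocycles, \emph{Adv. Math.} \textbf{457} (2024), 109943.

\bibitem[HY09]{HY09} X. Hou and J. You, Local rigidity of reducibility of analytic quasi-periodic cocycles on $U(n)$, \emph{Discrete Contin. Dyn. Syst.} \textbf{24} (2009), 441--454.

\bibitem[HSY92]{HSY92} B. R. Hunt, T. Sauer and J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} \textbf{27} (1992), 217--238.

\bibitem[Kar16]{Kar16} N. Karaliolios, Global aspects of the reducibility of quasiperiodic cocycles in semisimple compact Lie groups, \emph{M\'em. Soc. Math. Fr.} \textbf{146} (2016). arXiv:1505.04562.

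\bibitem[Kar17]{Kar17} N. Karaliolios, Differentiable rigidity for quasiperiodic cocycles in compact Lie groups, \emph{J. Mod. Dyn.} \textbf{11} (2017). Numbering as in arXiv:1407.4799.

\bibitem[Kri99a]{Kri99a} R. Krikorian, R\'eductibilit\'e des syst\`emes produits-crois\'es \`a valeurs dans des groupes compacts, \emph{Ast\'erisque} \textbf{259} (1999).

\bibitem[Kri99b]{Kri99b} R. Krikorian, R\'eductibilit\'e presque partout des flots fibr\'es quasi-p\'eriodiques \`a valeurs dans des groupes compacts, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{32} (1999), 187--240.

\bibitem[Kri01]{Kri01} R. Krikorian, Global density of reducible quasi-periodic cocycles on $\T^1\times SU(2)$, \emph{Ann. of Math.} \textbf{154} (2001), 269--326.

\bibitem[LCC21]{LCC21} D. M. Long, P. J. D. Crowley and A. Chandran, Nonadiabatic topological energy pumps with quasiperiodic driving, \emph{Phys. Rev. Lett.} \textbf{126} (2021). arXiv:2010.02228.

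\bibitem[MRH17]{MRH17} I. Martin, G. Refael and B. Halperin, Topological frequency conversion in strongly driven quantum systems, \emph{Phys. Rev. X} \textbf{7} (2017), 041008.

\bibitem[Nen93]{Nen93} G. Nenciu, Linear adiabatic theory. Exponential estimates, \emph{Comm. Math. Phys.} \textbf{152} (1993), 479--496.

\bibitem[Tho83]{Tho83} D. J. Thouless, Quantization of particle transport, \emph{Phys. Rev. B} \textbf{27} (1983), 6083--6087.

\end{thebibliography}
\end{document}
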